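\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Sharp enclosures of critical rates]{Sharp enclosures of critical rates in any dimension via asymptotic series and a Melnikov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the critical rate of a rate-induced tipping can be located from a bounded time interval. Kuehn and Longo gave a Melnikov-like criterion for scalar equations, without a rate of convergence. We extend it to any dimension, to parameter shifts that converge arbitrarily slowly, and to edge states that are equilibria or periodic orbits. At a zero of finite order of the Melnikov function, and under a generic condition, we find the exact asymptotic width of the resulting enclosure. For equilibrium edge states and algebraically converging shifts, asymptotic series give enclosures which, generically, no method using the same interval can improve by more than a constant factor. For analytic vector fields and equilibrium edge states, finite order is automatic. For smooth vector fields it is not: every nonempty compact set of rates occurs as a set of collisions, and the convergence can be arbitrarily slow.
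\end{abstract}
\maketitle

\section{Introduction}

A system with drifting parameters may abandon its operating state although that state is stable for each frozen value of the parameters. This mechanism, called rate-induced tipping, appears in models from climate science and ecology \cite{AWVC,OKW}. The quantity of practical interest is the critical rate at which it sets in. That rate is defined through the behaviour of solutions at $t=\pm\infty$, whereas a computation covers only a finite time. It is therefore important to know how much a finite interval reveals about it.
\par\smallskip

Following Ashwin, Perryman and Wieczorek \cite{APW}, we consider
\begin{equation}\label{eq:fast}
\dot x=f\big(x,\Lambda(rt)\big),\qquad x\in\R^N,\quad r>0,
\end{equation}
where the shift $\Lambda$ has limits $\lambda_\pm$ at $\pm\infty$. A hyperbolic sink of the past limit-problem gives rise to a locally pullback attracting solution $x_-^r$. Tipping occurs when the future limit of this solution changes with $r$. At the critical rate, $x_-^r$ typically converges to an unstable invariant set of the future limit-problem, the \emph{edge state}.
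\par\smallskip

For $N=1$, Kuehn and Longo \cite{KL} describe this event as a collision of $x_-^r$ with a pullback repelling solution $x_+^r$, and they expand both solutions in asymptotic series. They start one solution at time $-\tau$, a distance $\ep$ below the $n$-th partial sum for $x_-^r$, and another at time $\tau$, a distance $\ep$ above the partial sum for $x_+^r$. The difference of the two at $t=0$ is called $D_{in}(\tau,r)$, and the opposite offsets give $D_{out}(\tau,r)$. Their main result \cite[Theorem 4.7]{KL} characterizes tipping at $r^*$ by the negativity of $D_{in}$ on an interval $(r^*-\delta(n,\tau),r^*]$, where $\delta(n,\tau)\to0$ as $\tau\to\infty$. It also detects, through $D_{out}$, a change of order of $x_-^r$ and $x_+^r$. This change is strict, or \emph{visible}, provided that the collision is isolated. The theorem gives no bound on $\delta(n,\tau)$. Its proof relies on the order of the real line, and higher dimensions are left as an open problem.
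\par\smallskip

Wieczorek, Xie and Ashwin \cite{WXA} later identified critical rates in $\R^N$ with connecting orbits of a compactified system. They treat exponentially converging shifts and equilibrium edge states, and list slower convergence and more complicated edge states among the open questions. For concave scalar equations, tipping is known to be a loss of hyperbolicity \cite{LNOR,LNO}, and \cite{LNO} gives rigorous criteria for it. The critical rate is unique in some models \cite{BFHJW,BL} but not in others \cite{OKW}. Fractal sets of critical rates have been observed when the basin boundary is fractal \cite{WZA}. The truncation of regular boundary value problems on infinite intervals has a classical error theory, including the use of asymptotic boundary conditions \cite{dHW,LK,Mar}, and so does the computation of nondegenerate connecting orbits \cite{Beyn}. We borrow from this literature the idea that boundary errors are damped by a dichotomy. The use of a bounded adjoint solution comes from \cite{Pal,Lin}.
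\par\smallskip

We work in any dimension, and the shift need only be continuous. The edge state is a hyperbolic equilibrium or periodic orbit with one unstable direction. A scalar Melnikov function $\Delta(r)$ measures the distance of $x_-^r$ from the solutions converging to it. Our results are the following.

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item We define $D_{in}$ and $D_{out}$ in $\R^N$. They certify the sign of $\Delta(r)$ unless $\Delta(r)$ is exponentially small in $\tau$. Suppose that $\Delta(r)\sim c(r-r^*)^k$ and that a generic condition holds, which is automatic for $N=1$. Then the undecided rates fill, asymptotically, the interval of centre $r^*$ and radius
\[
\big(\ep\,w/|c|\big)^{1/k},\qquad w=e^{-(\min\{\mu,\nu\}+o(1))\tau}.
\]
Here $\mu$ is the expansion rate of the edge state, $\nu$ is the contraction rate of the past sink, and $w$ is given explicitly by the adjoint solution (Theorem~\ref{thm:main}).

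\item If the edge state is an equilibrium and $\Lambda$ converges like $|s|^{-\alpha}$, with corresponding bounds on its derivatives, the series of order $n$ allows $\ep\asymp\tau^{-\alpha-n-1}$ at every rate, small or not. Under a generic rank condition, the resulting enclosure is optimal up to a constant among all methods that know the shift only on the same interval (Theorem~\ref{thm:opt}).

\item If $f$ is analytic in $x$ and the edge state is an equilibrium, then $\Delta$ vanishes to finite order at a critical rate. In particular, the isolation hypothesis of \cite{KL} is then superfluous (Theorem~\ref{thm:analytic}).

\item If $f$ is only smooth, the Melnikov function is essentially arbitrary, even for scalar equations with two hyperbolic equilibria. Hence the isolation hypothesis cannot be dropped from \cite[Theorem 4.7]{KL}, and no bound on $\delta(n,\tau)$ holds under the assumptions made there (Theorem~\ref{thm:real} and Corollary~\ref{cor:real}).
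\end{itemize}

Section~\ref{sec:back} fixes the notation and collects three standard tools. Section~\ref{sec:set} states the assumptions, constructs the Melnikov function and describes its possible zeros. Section~\ref{sec:series} treats the asymptotic series, the enclosures and their optimality, and closes with a discussion of scope.

\section{Background: slow time, dichotomies and stability}\label{sec:back}

We use the slow time $s=rt$, in which \eqref{eq:fast} reads
\begin{equation}\label{eq:slow}
rx'=F(x,s):=f\big(x,\Lambda(s)\big).
\end{equation}
The interval $|t|\le\tau$ becomes $|s|\le\sigma$ with $\sigma=r\tau$. We put $f_\pm=f(\cdot,\lambda_\pm)$. The letter $J$ denotes a compact interval in $(0,\infty)$, and $C$ a constant that may change from line to line. All estimates, including the terms $O(\cdot)$ and $o(1)$, are uniform in $r\in J$. We call $f$ \emph{analytic in $x$} if it extends locally to a continuous function that is holomorphic in $x$.
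\par\smallskip

\emph{Dichotomies} \cite{Cop}. If a continuous matrix function $M(s)$ converges to a hyperbolic matrix as $s\to-\infty$, then $\xi'=M(s)\xi$ has an exponential dichotomy on each half-line $(-\infty,s_0]$. Splitting a solution into its stable and unstable parts gives
\begin{equation}\label{eq:dich}
|\xi(s)|\le C\big(|\xi(s_1)|+|\xi(s_0)|\big),\qquad s_1\le s\le s_0,
\end{equation}
with $C$ independent of $s_1$. A bounded solution of \eqref{eq:slow} is \emph{hyperbolic} if its variational equation has an exponential dichotomy on $\R$.
\par\smallskip

\emph{Total stability} \cite[Theorem X.5.2]{Hale}. Let a bounded solution be uniformly asymptotically stable, and let the vector field be uniformly Lipschitz in $x$ near it. Then, for every $\epsilon>0$, sufficiently small perturbations of the initial value and uniformly small perturbations of the field move the solution by less than $\epsilon$ for all later times.
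\par\smallskip

\emph{Trapping balls.} Let $Y$ be a sink of $f_-$ whose eigenvalues have real parts less than $-\nu'<0$. In a suitable Euclidean norm, each small closed ball $V$ about $Y$ has the following property on some left half-line of times: $F$ points strictly into $V$, and $\langle D_xF\,\xi,\xi\rangle\le-\nu'|\xi|^2$ on $V$. On that half-line, $V$ is positively invariant for every $r>0$, and solutions in $V$ approach each other at the rate $\nu'/r$. The same holds on a right half-line for a hyperbolic sink $Y$ of $f_+$. In that case we fix a ball $V_Y$ and a time $s_Y$. Every solution that is in $V_Y$ at some time $s\ge s_Y$ converges to $Y$.

\section{Setting, assumptions and the set of critical rates}\label{sec:set}

We first construct the pullback attractor and give a criterion that needs no information on the edge state. We then introduce the Melnikov function. The main results of this section, Theorems~\ref{thm:analytic} and~\ref{thm:real}, decide when its zeros are isolated.
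\par\smallskip

\textbf{(H0)} The function $f:\R^N\times\R^d\to\R^N$ is smooth, and $\Lambda:\R\to\R^d$ is continuous with finite limits $\lambda_\pm$. The field $f_-$ has a hyperbolic sink $X_-$. We write $-\nu$ for the largest real part of an eigenvalue of $A_-=Df_-(X_-)$.
\par\smallskip

The existence statement in the next result is due to \cite{APW}.

\begin{prop}\label{prop:past}
Assume {\rm(H0)}. For each $r>0$, exactly one solution $x_-^r$ of \eqref{eq:slow} tends to $X_-$ as $s\to-\infty$. The convergence is uniform in $r>0$. Moreover, there is $\ep_0>0$ such that the following holds whenever $x_-^r$ exists up to time $s_0$ for all $r\in J$.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] The map $r\mapsto x_-^r$ is smooth from $J$ to the bounded continuous functions on $(-\infty,s_0]$. It is analytic if $f$ is analytic in $x$.
\item[\rm(ii)] If $\sigma$ is large, $|u|\le2\ep_0$ and $x$ is the solution with $x(-\sigma)=x_-^r(-\sigma)+u$, then for each $\nu'<\nu$,
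\begin{equation}\label{eq:contract}
|x(s)-x_-^r(s)|\le C_{\nu'}|u|\,e^{-\nu'(s+\sigma)/r},\qquad-\sigma\le s\le s_0.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
By contraction, a trapping ball about $X_-$ contains exactly one solution on its half-line. The ball can be arbitrarily small and does not depend on $r$. This proves the first assertions.

On a far left half-line, $x_-^r$ solves
\[
x(s)=X_-+\frac1r\int_{-\infty}^se^{A_-(s-\varsigma)/r}\big[F(x,\varsigma)-A_-(x-X_-)\big]\dd\varsigma .
\]
The kernel is an analytic function of $r$ with values in $L^1$, and the bracket has a small derivative in $x$. The implicit function theorem and the dependence on parameters over bounded time intervals give (i).

Choose $\ep_0$ by means of a trapping ball for the rate $\nu/2$. Given $\nu'<\nu$, the solution $x$ enters a trapping ball for the rate $\nu'$ within a bounded time. It stays there until a fixed time, from which a bounded interval remains until $s_0$. Gronwall's inequality on the two bounded intervals gives (ii).
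\end{proof}

\begin{defn}
For a hyperbolic sink $Y$ of $f_+$, let $\cT(Y)$ be the set of rates for which $x_-^r(s)\to Y$ as $s\to\infty$. A boundary point of $\cT(Y)$ in $(0,\infty)$ is a \emph{critical rate}.
\end{defn}

The following simple observation extends the stability statement in \cite[Theorem 3.6]{KL} to $\R^N$.

\begin{prop}\label{prop:general}
Assume {\rm(H0)}, and let $Y$ be a hyperbolic sink of $f_+$.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] The set $\cT(Y)$ is open, and $x_-^r$ is hyperbolic for $r\in\cT(Y)$. If $r^*$ is a critical rate and $x_-^{r^*}$ is bounded, then this solution is neither uniformly asymptotically stable nor hyperbolic.
\item[\rm(ii)] Fix $\ep\in(0,\ep_0]$. Let $P(\sigma)$ be the set of rates for which every solution with $|x(-\sigma)-X_-|\le\ep$ satisfies $x(\sigma)\in V_Y$. Each compact set $K\subset\cT(Y)$ satisfies $K\subset P(\sigma)\subset\cT(Y)$ for all large $\sigma$.
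\end{itemize}
\end{prop}

\begin{proof}
A rate belongs to $\cT(Y)$ exactly when $x_-^r(s)\in\operatorname{int}V_Y$ for some $s\ge s_Y$. This is an open condition, and on a compact set of rates one time $s$ serves for all. Together with Proposition~\ref{prop:past}, this gives (ii). For $r\in\cT(Y)$, the variational equation is uniformly exponentially stable on both half-lines, hence on $\R$.

Suppose that $x_-^{r^*}$ is bounded and uniformly asymptotically stable. By total stability, it stays arbitrarily close to $x_-^r$ in the future when $r$ is close to $r^*$. Taking $r\in\cT(Y)$ gives $r^*\in\cT(Y)$, which is impossible for a boundary point of an open set. Finally, all nonzero solutions of the variational equation are unbounded in the past. A dichotomy on $\R$ would therefore be purely stable, and would imply uniform asymptotic stability.
\end{proof}

Quantitative results require an assumption on the edge state.
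\par\smallskip

\textbf{(H1)} The field $f_+$ has a hyperbolic equilibrium or a hyperbolic periodic orbit $\Gamma$ with exactly one unstable direction. We write $\mu>0$ for the corresponding eigenvalue or Floquet exponent.
\par\smallskip

We call $r$ a \emph{connection rate} if $x_-^r$ converges to $\Gamma$. Near $\Gamma$ we use coordinates $x=(y,z)$, with $y\in\R$ and $z=(\vartheta,\zeta)$, in which
\[
F(x,s)=(\mu y,\,1,\,B\zeta)+G(x,s),\qquad G(x,\infty)=O(y^2+|\zeta|^2).
\]
Here $\langle B\zeta,\zeta\rangle\le-b|\zeta|^2$ for some $b\in(0,\mu]$. For an equilibrium, the coordinates are affine and the entry $\vartheta$ is absent. For a periodic orbit, they are given by $\Gamma(\vartheta)+Q(\vartheta)(y,\zeta)$, where $Q$ is a real Floquet frame of the unstable and stable bundles, with twice the period of $\Gamma$. Then $\vartheta\in\R$, the function $G$ is periodic in $\vartheta$, and solutions are lifted continuously to this covering.

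Put $A=\operatorname{diag}(\mu,0,B)$ and $\eta=b/100$. We fix a small $\rho$, and then a large $s_0$, such that
\[
\|D_xG\|\le\eta,\qquad|G|\le\eta\rho\qquad\text{on }U\times[s_0,\infty),\qquad U=\{|y|\le\rho,\ |\zeta|\le\rho\}.
\]
For $s\ge s_0$, the quantity $|y|$ increases wherever $|y|>\rho/100$. Solutions leave $U$ only through the faces $y=\pm\rho$, and they do so transversally. A solution that stays in $U$ on an interval $[s_1,\infty)$, $s_1\ge s_0$, is called a \emph{threshold solution}.

\begin{prop}\label{prop:thr}
Assume {\rm(H0)} and {\rm(H1)}.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] The solution through $(y,z)\in U$ at time $s\ge s_0$ is a threshold solution for exactly one value $y=h(s,z,r)$. We have $|h|\le\rho/100$ and $|D_zh|\le1/10$. The derivative of $h$ in $(z,r)$ is bounded and Lipschitz, uniformly in $s$.
\item[\rm(ii)] Put $H(s,x,r)=y-h(s,z,r)$. Along any $C^1$ curve $x(s)$ in $U$,
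\begin{equation}\label{eq:H}
r\frac{\mathrm d}{\mathrm ds}H=m\,H+D_xH\,\big(rx'-F(x,s)\big)
\end{equation}
almost everywhere. The function $m=m(s,x,r)$ is bounded, uniformly Lipschitz in $(x,r)$, and satisfies $m\ge\mu/2$.
\item[\rm(iii)] Along the threshold solutions starting at time $s_0$, we have $(y,\zeta)\to0$, $D_zh\to0$ and $m\to\mu$ uniformly as $s\to\infty$. For each $\gamma>0$, two such solutions $\bar x,\tilde x$, with rates $r,\tilde r$, satisfy
\[
|\tilde x(s)-\bar x(s)|\le C_\gamma e^{\gamma s}\big(|\tilde z(s_0)-\bar z(s_0)|+|\tilde r-r|\big).
\]
\item[\rm(iv)] If $\Gamma$ is an equilibrium and $f$ is analytic in $x$, then $h(s_0,z,r)$ is analytic for $|z|<\rho$ and $r>0$.
\end{itemize}
\end{prop}

\begin{proof}
Given $s$, $z$ and $r$, the values of $y$ that lead to an exit through the upper and the lower face form disjoint, nonempty, open subsets of $[-\rho,\rho]$. Hence some value gives a threshold solution, and this solution has $|y|\le\rho/100$. Let $\xi$ be the difference of two solutions in $U$ with the same rate. Where $|\xi_z|\le|\xi_y|\ne0$, we have
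\begin{equation}\label{eq:cone}
r|\xi_y|'\ge(\mu-2\eta)|\xi_y|,\qquad r|\xi_z|'\le2\eta|\xi_y|.
\end{equation}
So this cone is invariant and expanding, which proves uniqueness.

Let $M(s)$ be the supremum of $|(y,\zeta)|$ on $[s,\infty)$ over all threshold solutions starting at $s_0$. Along them, $|G|\le\eta M(s)+o(1)$ on $[s,\infty)$. Variation of constants, backwards for $y$ and forwards for $\zeta$, gives $M(\infty)\le2\eta M(\infty)/b$. Thus $M(\infty)=0$.

Next let $\xi=\tilde x-\bar x$ be the difference of two threshold solutions on $[s_1,\infty)$. It grows at most linearly, and
\[
r\xi'=(A+R(s))\xi+O(|\tilde r-r|),\qquad\|R\|\le\eta_1,
\]
where $\eta_1=\eta$ is always admissible. Put $\gamma_1=25\eta_1\le\mu/4$ and $\|\xi\|=\sup e^{-\gamma_1(s-s_1)/r}|\xi(s)|$. Variation of constants gives
\[
\|\xi_y\|\le\frac{\eta_1\|\xi\|+C|\tilde r-r|}{\mu-\gamma_1},\qquad
\|\xi_z\|\le|\xi_z(s_1)|+\frac{\eta_1\|\xi\|+C|\tilde r-r|}{\gamma_1}.
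\]
Therefore $\|\xi\|\le C_{\eta_1}d$, where $d=|\xi_z(s_1)|+|\tilde r-r|$. For solutions starting at $s_0$, we can take $\eta_1$ arbitrarily small by increasing $s_1$, because $M(\infty)=0$. This proves the inequality in (iii).

Consider the adjoint equation $r\psi'=-\psi D_xF(\bar x,s)$ for row vectors $\psi=(\psi_y,\psi_z)$. As in \eqref{eq:cone}, the cone $|\psi_z|\le\psi_y$ is invariant backwards in time, and $r\psi_y'\le-(\mu-2\eta)\psi_y$ in it. Start with the value $(1,0)$ at times tending to infinity, normalize, and pass to a subsequence. We obtain a solution with
\[
\psi_y(s_1)=1,\qquad|\psi(s)|\le\sqrt2\,e^{-0.9\mu(s-s_1)/r}\quad(s\ge s_1).
\]
Integrating the equation for $\psi_z$ from infinity yields
\begin{equation}\label{eq:slope}
|\psi_z(s_1)|\le\frac2\mu\sup_{s\ge s_1}\|D_xG(\bar x(s),s)\|.
\end{equation}
Moreover,
\[
(\psi\xi)'=-\frac{\tilde r-r}{r}\,\psi\bar x'+|\psi|\,O\big(|\xi|^2+|\tilde r-r|^2\big),\qquad|\xi|\le Cd\,e^{\mu(s-s_1)/4r}.
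\]
Integration over $[s_1,\infty)$ gives
\begin{equation}\label{eq:Dh}
\xi_y(s_1)=-\psi_z(s_1)\,\xi_z(s_1)+\frac{\tilde r-r}{r}\int_{s_1}^\infty\psi\bar x'\dd s+O(d^2).
\end{equation}
This is a first-order expansion of $h$ with a uniform quadratic remainder at every point. Hence the derivative of $h$ exists, is bounded and is Lipschitz. Also $D_zh=-\psi_z/\psi_y$ along $\bar x$. With \eqref{eq:slope}, this completes (i) and shows that $D_zh\to0$ in (iii).

For (ii), fix $s_1$ and let $\bar x$ be the threshold solution with $\bar z(s_1)=z(s_1)$. For $s\ge s_1$,
\[
H(s,x(s),r)=y-\bar y+\frac{\psi_z}{\psi_y}(z-\bar z)+O\big((s-s_1)^2\big).
\]
So $H$ is locally Lipschitz along the curve, with right derivative $D_xH\,(x'-\bar x')$ at $s_1$. Since $x-\bar x=(H,0)$ at that time, \eqref{eq:H} holds with
\[
m=(1,-D_zh)\int_0^1\partial_yF(y-tH,z,s)\dd t .
\]
This formula gives $|m-\mu|\le2\eta$ and the remaining properties of $m$.

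For (iv), a threshold solution is a fixed point, among the bounded continuous functions on $[s_0,\infty)$, of the Lyapunov--Perron operator
\[
x\mapsto\Big(-\frac1r\int_s^\infty e^{\mu(s-\varsigma)/r}G_y\dd\varsigma,\ \ e^{B(s-s_0)/r}z_0+\frac1r\int_{s_0}^se^{B(s-\varsigma)/r}G_z\dd\varsigma\Big).
\]
Here $G_y$ and $G_z$ are the components of $G(x(\varsigma),\varsigma)$. The operator is analytic in $(x,z_0,r)$, and its derivative in $x$ has norm at most $2\eta/b<1$. The analytic implicit function theorem applies.
\end{proof}

\begin{defn}
The interval $J$ is \emph{admissible} if $x_-^r(s_0)\in\operatorname{int}U$ for all $r\in J$. On such an interval, the \emph{Melnikov function} is
\[
\Delta(r)=H\big(s_0,x_-^r(s_0),r\big).
\]
\end{defn}

Every zero of $\Delta$ is a connection rate. Conversely, once $s_0$ is large enough, a given connection rate is a zero of $\Delta$ in the interior of an admissible interval.

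At a zero $r^*$ we write $x^*=x_-^{r^*}$. From now on, $\psi$ is the adjoint solution along $x^*$ constructed above, normalized by $\psi_y(s_0)=1$ and continued to all of $\R$. The proof above shows that
\begin{equation}\label{eq:psi}
\psi(s_0)=D_xH(s_0,x^*(s_0),r^*),\qquad
\psi_y(\sigma)=\exp\Big(-\frac1{r^*}\int_{s_0}^\sigma m(s,x^*,r^*)\dd s\Big).
\end{equation}

The first part of the next result is the usual Melnikov formula. The second relates the sign of $\Delta$ to tipping, in the manner of the edge tails of \cite{WXA}. Let $W^\pm$ be the set of points on the face $y=\pm\rho$ whose backward orbit under $f_+$ stays in $U$. These sets are sections of the unstable manifold of $\Gamma$.

\begin{prop}\label{prop:tails}
Let $r^*\in\operatorname{int}J$ be a zero of $\Delta$. Then
\begin{equation}\label{eq:mel}
\Delta'(r^*)=-\frac1{r^*}\int_\R\psi(s)\,(x^*)'(s)\dd s .
\end{equation}
If $W^\pm$ lies in the basin of a hyperbolic sink $Y_\pm$ of $f_+$, then every $r$ near $r^*$ with $\pm\Delta(r)>0$ belongs to $\cT(Y_\pm)$.
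\end{prop}

\begin{proof}
The function $\xi=\partial_rx_-^r|_{r=r^*}$ is bounded on $(-\infty,s_0]$ and satisfies $(\psi\xi)'=-\psi(x^*)'/r^*$. Also $\psi$ decays exponentially in the past. Since $\Delta'(r^*)=\psi(s_0)\xi(s_0)-\partial_rh$, formula \eqref{eq:mel} follows from \eqref{eq:Dh}.

Let $r_j\to r^*$ with $\Delta(r_j)>0$. By \eqref{eq:H}, the solution $x_-^{r_j}$ leaves $U$ through $y=\rho$ at some time $\theta_j$, and $\theta_j\to\infty$ by continuous dependence. A subsequence of $x_-^{r_j}(\theta_j+\cdot)$ converges locally uniformly to a solution of $r^*x'=f_+(x)$ through a point of $W^+$. That solution enters $\operatorname{int}V_{Y_+}$. So $r_j\in\cT(Y_+)$ for large $j$ in the subsequence, and the claim follows. The other sign is symmetric.
\end{proof}

In slow time the rate is only a factor in front of the vector field. Analyticity in $r$ therefore needs no regularity of the shift.

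\begin{thm}\label{thm:analytic}
Assume {\rm(H0)} and {\rm(H1)}. Let $\Gamma$ be an equilibrium and let $f$ be analytic in $x$.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] If a zero $r^*\in\operatorname{int}J$ of $\Delta$ is a critical rate, then $\Delta(r)\sim c(r-r^*)^k$ as $r\to r^*$, for some $c\ne0$ and some integer $k\ge1$.
\item[\rm(ii)] If $N=1$ and the standing hypotheses of \cite[Theorem 4.7]{KL} hold, then all connection rates are isolated. There are finitely many if $X_-\ne\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:past} and~\ref{prop:thr}, $\Delta$ is analytic. Rates in some $\cT(Y)$ accumulate at $r^*$, and they are not zeros of $\Delta$. This proves (i).

In (ii) the function $f$ is bounded, so all solutions are global. Proposition~\ref{prop:past}, applied in both time directions, shows that $x_-^r(0)-x_+^r(0)$ is analytic on $(0,\infty)$. Here $x_+^r$ is the unique solution converging to $\Gamma$. This function has no zeros near $r=0$, where tracking holds \cite[Lemma 2.3]{APW}. As $r\to\infty$ it tends to $X_--\Gamma$. Indeed, the convergence at $s=\pm\infty$ is uniform in $r$, and solutions move with speed $O(1/r)$.
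\end{proof}

Without analyticity, nothing of this kind survives.

\begin{thm}\label{thm:real}
Let $\Lambda:\R\to\R$ be smooth and bounded, with $\Lambda'>0$. Let $g$ be a smooth function on $(0,\infty)$ that is positive near $0$ and negative near $\infty$. Then there is a smooth scalar field $f$, bounded together with all its derivatives, with the following properties.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] Each $f(\cdot,\lambda)$ has exactly two zeros $X^u(\lambda)<X^s(\lambda)$. They are hyperbolic, unstable and stable respectively, and smooth in $\lambda$.
\item[\rm(ii)] The solutions $x_-^r$ and $x_+^r$ that tend to $X^s(\lambda_-)$ in the past and to $X^u(\lambda_+)$ in the future satisfy
\[
x_-^r(0)-x_+^r(0)=g_0(r)\,g(r)\qquad\text{for all }r>0,
\]
where $g_0$ is smooth and positive.
\end{itemize}
\end{thm}

\begin{proof}
We build an equation $x'=pF(x,s)$, $p>0$, in which $F$ is independent of $s$ near $s=\pm\infty$. We then put $f(x,\lambda)=c_0F(x,\Lambda^{-1}(\lambda))$, extended independently of $\lambda$ beyond $\lambda_\pm$, so that $p=c_0/r$. The idea is that the attractors for different $p$ foliate a region, and that this foliation can be prescribed.

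\emph{A reference equation.} Choose a smooth function $\varphi$, constant near $\pm\infty$, that is positive on $(0,10)$ and negative outside $[0,10]$, with $\varphi(x)=x$ on $[-2,2]$ and $\varphi'(10)<0$. Choose a smooth function $\ell$, constant near $\pm\infty$, as follows. On $(-\infty,0]$ it is nondecreasing, from $-19/2$ to $\ell(0)=0$. On $[0,\infty)$ it takes values in $[0,2]$, with $\ell(\infty)=1$ and $\int_0^\infty(\ell-1)\dd s>0$. Let $F_0(x,s)=\varphi(x-\ell(s))$.

For $s\ge0$ the repeller is $\int_s^\infty pe^{-p(\varsigma-s)}\ell(\varsigma)\dd\varsigma$, since this function stays within distance $2$ of $\ell$. Its value at $s=0$ is
\[
v_0(p)=1+p\int_0^\infty e^{-p\varsigma}(\ell(\varsigma)-1)\dd\varsigma .
\]
Thus $v_0\le2$, $v_0(0)=1$ and $v_0'(0)>0$.

The attractor $u(p,s)$ equals $1/2$ in the far past. For $s\le0$ it lies in $[1/2,\ell(s)+10]$, and it is strictly below $\ell(s)+10$ as soon as $\ell(s)>-19/2$. Hence $F_0\ge0$ along $u$ for $s\le0$, with strict inequality at those times. By the variational equation, $\partial_pu>0$ at those times as well. So $u_0(p)=u(p,0)$ has a positive derivative, and $u_0(0+)=1/2$. Moreover $u_0(\infty)=10$. Otherwise $F_0$ would be bounded below by a positive constant along $u$ near $s=0$, uniformly in $p$, and $u_0$ would be unbounded.

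\emph{A target function.} Fix $p_1$ such that $v_0'>0$ and $u_0<3/4$ on $(0,p_1]$. Choose $c_0$ and $0<p_2<p_3<p_1$ such that $\hat g(p)=g(c_0/p)$ is negative on $(0,p_2]$ and positive on $[p_3,\infty)$. For small $\epsilon>0$, the function $\phi_0=v_0+\epsilon\hat g$ satisfies $\phi_0'>0$ and $3/4<\phi_0<3$ on $[p_2/2,p_1]$. On $[p_3,\infty)$ let $\phi_1=u_0\circ\pi$. Here $\pi$ is smooth, with $\pi'>0$, $\pi(p)\ge p$, $\pi(p)=p$ for large $p$, and $u_0(\pi(p_3))>3$.

Using convex combinations with monotone cut-offs, pass from $u_0$ to $\phi_0$ over $[p_2/2,p_2]$, and from $\phi_0$ to $\phi_1$ over $[p_3,p_1]$. Each passage goes from a smaller to a larger increasing function. The result $\phi$ therefore satisfies $\phi'>0$ and $u_0\le\phi<10$. It equals $u_0$ outside a compact interval $P\subset(0,\infty)$. Furthermore, $\phi-v_0$ equals $\epsilon\hat g$ on $[p_2,p_3]$ and has the sign of $\hat g$ elsewhere. So it is a smooth positive multiple of $\hat g$.

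\emph{Modification of the field.} Let $\hat u(p,\cdot)$ solve the reference equation with $\hat u(p,0)=\phi(p)$. Then $\hat u\ge u$, with equality for $p\notin P$. Since $P$ is compact, there is $s_1<0$ such that both $u$ and $\hat u$ have positive partial derivatives on $(0,\infty)\times[s_1,0]$. Let $\chi(s)$ be smooth and nondecreasing, equal to $0$ near $s_1$ and to $1$ near $0$. Then
\[
\tilde u=(1-\chi)u+\chi\hat u
\]
also has positive partial derivatives. The map $(p,s)\mapsto(\tilde u,s)$ is a diffeomorphism of $(0,\infty)\times(s_1,0)$ onto an open set $\Omega$. The same set is swept out by $u$, so $F_0>0$ on $\Omega$. Define
\[
F(\tilde u(p,s),s)=p^{-1}\partial_s\tilde u(p,s)\quad\text{on }\Omega,\qquad F=F_0\quad\text{elsewhere}.
\]
The two fields agree outside the compact image of $P\times\operatorname{supp}\chi'$, and both are positive on $\Omega$. So $F$ is smooth and satisfies (i). Its attractor takes the value $\phi(p)$ at $s=0$, and its repeller still takes the value $v_0(p)$. This proves (ii).
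\end{proof}

\begin{cor}\label{cor:real}
Among the equations that satisfy the standing hypotheses of \cite[Theorem 4.7]{KL}, each of the following occurs.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] The set of connection rates is any prescribed nonempty compact subset of $(0,\infty)$.
\item[\rm(ii)] The difference $x_-^r(0)-x_+^r(0)$ is nonnegative for $r<r^*$ and negative for $r>r^*$, as in condition {\rm(c)} of that theorem, but the tipping at $r^*$ is not visible.
\item[\rm(iii)] Given any positive function $\delta_0(\tau)\to0$, there is exactly one connection rate $r^*$, it is visible, and $\delta(n,\tau)\ge\delta_0(\tau)$ for all large $\tau$, whatever $n$ and $\ep$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:real} with $\Lambda=\arctan$. For (i), take a nonnegative smooth function that vanishes exactly on the given set and is flat there, and change its sign to the right of one of its zeros. For (ii), let $g$ be negative for $r>r^*$ and nonnegative for $r<r^*$, with zeros accumulating at $r^*$.

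For (iii), let $g$ have a single zero $r^*$. Take $g$ so flat there that $|g(r)|\le e^{-\tau^2}$ whenever $\tau$ is large and $|r-r^*|\le\delta_0(\tau)$. For large $\tau$, the two solutions that define $D_{in}$ start at least $\ep/2$ below $x_-^r$ and above $x_+^r$, respectively. With $L=\sup|\partial_xf|$, Gronwall's inequality gives
\[
D_{in}(\tau,r)\le g_0(r)g(r)-\ep e^{-L\tau}<0\qquad\text{for }|r-r^*|\le\delta_0(\tau).\qedhere
\]
\end{proof}

\section{Asymptotic series and enclosures of the critical rate}\label{sec:series}

This section contains the finite-time criterion and its error analysis. We assume (H0) and (H1) throughout, and $J$ is admissible.

For $\lambda$ near $\lambda_-$, the sink $X_-$ continues to an equilibrium $X_-(\lambda)$. If $\Gamma$ is an equilibrium, it continues to $X_+(\lambda)$ for $\lambda$ near $\lambda_+$. For large $\pm s$, define as in \cite[Proposition 4.2]{KL}
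\[
S_n^\pm(r,s)=\sum_{j=0}^na_j(s)r^j,\qquad a_0=X_\pm(\Lambda(s)),
\]
where
\[
D_xF\,a_j=a_{j-1}'-\sum_{l=2}^j\frac1{l!}\sum_{\substack{i_1+\dots+i_l=j\\ i_1,\dots,i_l\ge1}}D_x^lF\,[a_{i_1},\dots,a_{i_l}].
\]
The derivatives of $F$ are evaluated at $(a_0(s),s)$. No branch of equilibria is needed at intermediate times. We take $n=0$ unless the following assumption holds.
\par\smallskip

\textbf{(H2)} The edge state $\Gamma$ is an equilibrium, $\Lambda\in C^{n+1}$, and there are $K,\alpha>0$ such that $|\Lambda^{(j)}(s)|\le K|s|^{-\alpha-j}$ for $|s|\ge1$ and $1\le j\le n+1$.
\par\smallskip

Let $y_n(r,s)$ be the $y$-coordinate of $S_n^+(r,s)$ if $\Gamma$ is an equilibrium, and let $y_n=0$ if $\Gamma$ is periodic. The error of the boundary data is
\[
E(\sigma)=\sup\max\big\{|x_-^r(-\sigma)-S_n^-(r,-\sigma)|,\ |\bar y(\sigma)-y_n(r,\sigma)|\big\}.
\]
The supremum is over $r\in J$ and over the threshold solutions $\bar x$ starting at $s_0$. For $n=0$, Propositions~\ref{prop:past} and~\ref{prop:thr} give $E(\sigma)\to0$. The next result shows that the series, although derived for $r\to0$, is asymptotic in $1/|s|$ at every rate.

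\begin{prop}\label{prop:series}
Under {\rm(H2)}, we have $E(\sigma)\le C\sigma^{-\alpha-n-1}$ for large $\sigma$. The constant depends on the shift only through $\lambda_\pm$, $K$, $\alpha$ and the choice of $s_0$.
\end{prop}

\begin{proof}
Put $p=\alpha+n+1$. By induction, each $a_j$ with $j\ge1$ is a finite sum of terms $\Phi(\Lambda)[\Lambda^{(i_1)},\dots,\Lambda^{(i_l)}]$, where $\Phi$ is smooth, all $i_1,\dots,i_l\ge1$, and $i_1+\dots+i_l=j$. Hence $a_j=O(|s|^{-\alpha-j})$ for $1\le j\le n$, and $a_n'=O(|s|^{-p})$.

Let $S=S_n^\pm$, and expand the residual $R=rS'-F(S,s)$ about $a_0$ by Taylor's formula of order $n$. The terms of degree at most $n$ in $r$ cancel. What remains is $r^{n+1}a_n'$, products of coefficients with total index at least $n+1$, and a term $O(|S-a_0|^{n+1})$. So $R=O(|s|^{-p})$.

In the past, $\xi=x_-^r-S$ is bounded and satisfies $r|\xi|'\le-\frac\nu2|\xi|+C|s|^{-p}$ in the norm of a trapping ball. Thus $\xi=O(|s|^{-p})$.

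In the future, $H(s,S,r)$ is bounded and solves \eqref{eq:H} with the forcing $D_xH\,R$. Since $m\ge\mu/2$, integration from infinity gives $H(s,S,r)=O(s^{-p})$. Therefore $\xi=\bar x-S$ satisfies $|\xi_y|\le|\xi_z|/10+Cs^{-p}$, and
\[
r|\xi_z|'\le-b|\xi_z|+\eta|\xi|+Cs^{-p}\le-\tfrac b2|\xi_z|+Cs^{-p}.
\]
It follows that $\xi=O(s^{-p})$.
\end{proof}

In $\R^N$ the repeller is a hypersurface, so we replace the backward integration of \cite{KL} by a test at the final time. We assume that $\ep_0<\rho/2$, that $0<\ep\le\ep_0$, and that $\sigma$ is large.

\begin{defn}\label{def:D}
For $|u|\le\ep$, the \emph{test solution} is the solution of \eqref{eq:slow} with $x(-\sigma)=S_n^-(r,-\sigma)+u$. By \eqref{eq:contract}, it lies in $\operatorname{int}U$ at time $s_0$. Let $\theta$ be the first time in $[s_0,\sigma]$ at which $|y|=\rho$, and let $\theta=\sigma$ if there is none. Put
\[
D(u)=y(\theta)-y_n(r,\sigma),\qquad D_{in}=\min_{|u|\le\ep}D(u)-\ep,\qquad D_{out}=\max_{|u|\le\ep}D(u)+\ep .
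\]
The set of \emph{undecided rates} is $\cI(\sigma,\ep)=\{r\in J: D_{in}\le0\le D_{out}\}$.
\end{defn}

The function $D$ is continuous because the exit is transversal. For $N=1$, the order of solutions shows that $D_{in}$ and $D_{out}$ have the same signs as the functions of \cite{KL} at $\tau=\sigma/r$.

Put $\kappa=\min\{\mu,\nu\}$. At a zero $r^*$ of $\Delta$, the sensitivity to the boundary data is measured by
\[
w(\sigma)=|\psi(-\sigma)|+\psi_y(\sigma).
\]
We always have $\psi_y(\sigma)=e^{-(\mu+o(1))\sigma/r^*}$ and $|\psi(-\sigma)|\le e^{-(\nu+o(1))\sigma/r^*}$. For the sharp result we assume that
\begin{equation}\label{eq:G}
w(\sigma)=e^{-(\kappa+o(1))\sigma/r^*}.\tag{G}
\end{equation}
This is automatic if $\mu\le\nu$. It is also automatic if all eigenvalues of $A_-$ have the same real part, in particular if $N=1$. In the remaining case it only asks that $\psi$ avoid the proper subspace of adjoint solutions that decay faster in the past.

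The idea of the main theorem is as follows. Errors of size $\ep$ at the two ends change the value of $H$ at time $s_0$ by at most $\ep|\psi(-\sigma)|$ and $\ep\psi_y(\sigma)$, to first order, and both values are attained. The test should therefore be undecided exactly when $|\Delta(r)|\le\ep w(\sigma)$.

\begin{thm}\label{thm:main}
Assume {\rm(H0)} and {\rm(H1)}, and let $J$ be admissible. There is $\ep_0>0$ such that the following holds for all large $\sigma$ and all positive $\ep\in[E(\sigma),\ep_0]$.
\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item[\rm(a)] For each $\kappa'<\kappa$ there is $C$ such that, for all $r\in J$,
\begin{align*}
\Delta(r)>C\ep e^{-\kappa'\sigma/r}&\ \Longrightarrow\ D_{in}>0\ \Longrightarrow\ \Delta(r)>0,\\
\Delta(r)<-C\ep e^{-\kappa'\sigma/r}&\ \Longrightarrow\ D_{out}<0\ \Longrightarrow\ \Delta(r)<0 .
\end{align*}
In particular, $\Delta(r)=0$ if and only if $r\in\cI(\sigma,\ep)$ for all large $\sigma$.
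\item[\rm(b)] Let $r^*\in\operatorname{int}J$ be the only zero of $\Delta$ in $J$. Suppose that $\Delta(r)\sim c(r-r^*)^k$ with $c\ne0$, and that \eqref{eq:G} holds. Put
\[
\delta=\Big(\frac{\ep\,w(\sigma)}{|c|}\Big)^{1/k}.
\]
There is a quantity $q=C\big(\ep+E(\sigma)/\ep\big)+o(1)$, with $C$ and $o(1)$ independent of $\ep$, such that
\begin{align*}
|r-r^*|<(1-q)\delta&\ \Longrightarrow\ D_{in}<0<D_{out},\\
|r-r^*|>(1+q)\delta&\ \Longrightarrow\ r\notin\cI(\sigma,\ep).
\end{align*}
\end{itemize}
\end{thm}

The finite order in (b) is guaranteed in the setting of Theorem~\ref{thm:analytic}(i). It also holds, with $k=1$, whenever the integral \eqref{eq:mel} is nonzero. The proof rests on the following expansions.

\begin{lem}\label{lem:key}
Let $x$ be a solution with rate $r\in J$ that stays in $U$ on $[s_0,\theta]$. Let $\bar x$ be the threshold solution with the same rate and with $\bar z(s_0)=z(s_0)$. Put $H_0=H(s_0,x(s_0),r)$ and $v=y(\theta)-\bar y(\theta)$.
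\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] We have $H(\theta,x(\theta),r)=v\,e^{O(|v|)+o(1)}$ and
\begin{equation}\label{eq:fut}
H_0=v\exp\Big(-\frac1r\int_{s_0}^\theta m(s,\bar x,r)\dd s+O(|v|)+o(1)\Big).
\end{equation}
Here $o(1)$ is bounded and tends to $0$ uniformly as $\theta\to\infty$.
\item[\rm(ii)] Let $r^*$ be a zero of $\Delta$ that satisfies \eqref{eq:G}, and let $a>0$. Suppose that $|r-r^*|\le e^{-a\sigma}$ and $x(-\sigma)=x_-^r(-\sigma)+u$ with $|u|\le2\ep_0$. Then, uniformly as $\sigma\to\infty$,
\begin{gather}
H_0=\Delta(r)+\psi(-\sigma)u+\big(O(|u|)+o(1)\big)|u|\,w(\sigma),\label{eq:pastexp}\\
\exp\Big(-\frac1r\int_{s_0}^\sigma m(s,\bar x,r)\dd s\Big)=(1+o(1))\,\psi_y(\sigma).\label{eq:weight}
\end{gather}
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $H(s)=H(s,x(s),r)$. By \eqref{eq:cone}, we have $|z-\bar z|\le|y-\bar y|$ on $[s_0,\theta]$. Since $H=y-\bar y-[h(s,z,r)-h(s,\bar z,r)]$, this gives $|x-\bar x|\le2|H|$. By Proposition~\ref{prop:thr}(i) and (iii), it also gives
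\[
|H(\theta)-v|\le\min\big\{\tfrac1{10},\ C|v|+o(1)\big\}\,|v|.
\]
This is the first claim. By \eqref{eq:H},
\[
H_0=H(\theta)\exp\Big(-\frac1r\int_{s_0}^\theta m(s,x,r)\dd s\Big),\qquad|H(s)|\le|H(\theta)|e^{-\mu(\theta-s)/2r}.
\]
As $m$ is Lipschitz, replacing $x$ by $\bar x$ changes the integral by $O(|v|)$. This proves \eqref{eq:fut}.

(ii) Choose $\nu'<\nu<\gamma$ so close to $\nu$ that $\gamma<2\nu'$, that $\gamma-\nu'<ar^*$, and that $A_-+\gamma I$ is hyperbolic. Apply \eqref{eq:dich} to $e^{-\gamma s/r^*}\psi(s)$ on $[-\sigma,s_0]$. Condition \eqref{eq:G} gives $e^{-\gamma\sigma/r^*}\le Cw(\sigma)$, so
\[
|\psi(s)|\le Ce^{\gamma(s+\sigma)/r^*}\big(|\psi(-\sigma)|+e^{-\gamma\sigma/r^*}\big)\le Ce^{\gamma(s+\sigma)/r^*}w(\sigma).
\]
Let $\xi=x-x_-^r$. Since $\sigma|r-r^*|$ is bounded, Proposition~\ref{prop:past} gives, on $[-\sigma,s_0]$,
\[
|\xi(s)|\le C|u|e^{-\nu'(s+\sigma)/r^*},\qquad|x_-^r(s)-x^*(s)|\le C|r-r^*|.
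\]
Consequently $|(\psi\xi)'|\le C|\psi|\,(|\xi|^2+|r-r^*||\xi|)$, and
\[
|\psi(s_0)\xi(s_0)-\psi(-\sigma)u|\le C\big(|u|+e^{-a\sigma+(\gamma-\nu')\sigma/r^*}\big)|u|\,w(\sigma).
\]
By \eqref{eq:psi} and the Lipschitz continuity of $D_xH$,
\[
H_0-\Delta(r)=\psi(s_0)\xi(s_0)+O\big(|\xi(s_0)|^2+|r-r^*||\xi(s_0)|\big).
\]
The last remainder obeys the same bound, again because $e^{-\gamma\sigma/r^*}\le Cw(\sigma)$. This proves \eqref{eq:pastexp}.

Finally, $|\bar z(s_0)-z^*(s_0)|+|r-r^*|$ is exponentially small in $\sigma$. By Proposition~\ref{prop:thr}(iii) with a small exponent, so is $|\bar x-x^*|$ on all of $[s_0,\sigma]$. Now \eqref{eq:weight} follows from \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry it suffices to treat $D_{in}$. For a test solution, define $H_0$ and $v$ as in Lemma~\ref{lem:key}, with the time $\theta$ of Definition~\ref{def:D}. They have the same sign, by \eqref{eq:fut}. There are two cases. If $\theta=\sigma$, then $|D-v|\le E(\sigma)\le\ep$. If $\theta<\sigma$, then $D$ and $v$ have the same sign, and both have modulus at least $\rho/2>\ep$.
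\par\smallskip

(a) Since $E(\sigma)\le\ep$, the attractor $x_-^r$ is itself a test solution. If $D_{in}>0$, then $D>\ep$ for this solution. Hence $v>0$, and $\Delta(r)=H_0>0$.

If $D_{in}\le0$, some test solution has $D\le\ep$. Then either $v\le0$, or $\theta=\sigma$ and $0<v\le2\ep$. As $m\to\mu$ uniformly along threshold solutions, \eqref{eq:fut} gives $H_0\le C\ep e^{-\kappa'\sigma/r}$ in both cases. By \eqref{eq:contract}, also $|H_0-\Delta(r)|\le C\ep e^{-\kappa'\sigma/r}$. This proves (a).
\par\smallskip

(b) We have $|r-r^*|^k\le C|\Delta(r)|$ on $J$. By (a), there is $a>0$ such that, for large $\sigma$, all undecided rates satisfy $|r-r^*|\le e^{-a\sigma}$. We may assume that $\delta\le e^{-a\sigma}$ as well. So it suffices to consider rates in this range. We let $q$ denote varying quantities of the form in the statement.

The initial value of a test solution differs from $x_-^r(-\sigma)+u$ by at most $E(\sigma)$. Hence \eqref{eq:pastexp} gives
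\begin{equation}\label{eq:min}
\Big|\min_{|u|\le\ep}H_0-\Delta(r)+\ep|\psi(-\sigma)|\Big|\le q\,\ep\,w(\sigma).
\end{equation}
We claim that every test solution satisfies
\begin{equation}\label{eq:two}
D\le\ep\ \Rightarrow\ H_0\le(1+q)\ep\psi_y(\sigma),\qquad
D\ge\ep\ \Rightarrow\ H_0\ge(1-q)\ep\psi_y(\sigma).
\end{equation}
If $\theta<\sigma$, then \eqref{eq:fut}, \eqref{eq:weight} and $m>0$ give $|H_0|\ge\psi_y(\sigma)/C$. Moreover $H_0$ has the sign of $D$, so the claim holds for small $\ep_0$. If $\theta=\sigma$, the same formulas give
\[
H_0=v\,\psi_y(\sigma)\,e^{O(|v|)+o(1)}.
\]
If $D\le\ep$, then $v\le\ep+E(\sigma)$, and the first implication follows. If $D\ge\ep$, then $0\le\ep-E(\sigma)\le v\le2\rho$. For small $\ep_0$, the function $ve^{-Cv}$ attains its minimum on this interval at the left endpoint. This gives the second implication.

Now $D_{in}\le0$ means that $D\le\ep$ for some test solution, and $D_{in}\ge0$ means that $D\ge\ep$ for all of them. Thus \eqref{eq:min} and \eqref{eq:two} yield
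\[
D_{in}\le0\ \Rightarrow\ \Delta(r)\le(1+q)\ep w(\sigma),\qquad
D_{in}\ge0\ \Rightarrow\ \Delta(r)\ge(1-q)\ep w(\sigma).
\]
Combine these with the symmetric statements for $D_{out}$, and use $|\Delta(r)|=(1+o(1))|c||r-r^*|^k$. This proves (b).
\end{proof}

\begin{rmk}\label{rmk:KL}
(i) Let $N=1$, let $\ep$ be small and fixed, and let $r^*$ be the first tipping point, of finite order $k$. Take $\sigma=r\tau$. As $\log w$ is Lipschitz, $w(r\tau)\sim w(r^*\tau)$ for the relevant rates. The largest possible $\delta(n,\tau)$ in \cite[Theorem 4.7]{KL} is therefore
\[
\delta(n,\tau)=\big(1+O(\ep)+o(1)\big)\big(\ep\,w(r^*\tau)/|c|\big)^{1/k}.
\]
The leading term does not depend on $n$. The series is of use only because it allows $\ep$ to shrink with $\tau$.

(ii) Every rate at which $D(0)=0$ is undecided. A single initial value problem per rate thus gives an estimate of $r^*$ with error at most $(1+q)\delta$.
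\end{rmk}

We now let $\ep$ shrink as fast as the series permits, and show that the result cannot be improved. Put $L_-=D_\lambda f(X_-,\lambda_-)$ and $L_+=D_\lambda f(\Gamma,\lambda_+)$. Recall that the pair $(A_-,L_-)$ is \emph{controllable} if the columns of the matrices $A_-^jL_-$, $j\ge0$, span $\R^N$.

\begin{thm}\label{thm:opt}
Assume {\rm(H2)} and the hypotheses of Theorem~\ref{thm:main}{\rm(b)}. Put
\[
\delta_n(\sigma)=\big(\sigma^{-\alpha-n-1}w(\sigma)\big)^{1/k}.
\]
\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item[\rm(a)] Let $\ep=K_1\sigma^{-\alpha-n-1}$ with $K_1$ large enough. Then, for large $\sigma$,
\[
r^*\in\cI(\sigma,\ep)\subset[r^*-C\delta_n(\sigma),\,r^*+C\delta_n(\sigma)].
\]
\item[\rm(b)] Suppose that $(A_-,L_-)$ is controllable and that the $y$-component of $L_+$ is nonzero. Then there is $c_1>0$ with the following property. For all large $\sigma$, every $r$ with $|r-r^*|\le c_1\delta_n(\sigma)$ is a connection rate for some shift $\tilde\Lambda$. This shift satisfies {\rm(H2)} with the constant $2K$, and it equals $\Lambda$ outside $\{\sigma<|s|<\sigma+1\}$.
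\end{itemize}
\end{thm}

Consider any procedure that knows $f$, the shift on $[-\sigma,\sigma]$, its limits and these bounds on its tails. By (b), if its output is guaranteed to contain the connection rates, then it contains an interval of length $2c_1\delta_n(\sigma)$. By (a), the series attains this length up to a constant. The rank conditions in (b) are generic, even for $d=1$. For $N=1$ they say that $L_\pm\ne0$.

\begin{proof}
Part (a) follows from Proposition~\ref{prop:series} and Theorem~\ref{thm:main}.

For (b), put $\beta=\beta_0\sigma^{-\alpha-n-1}$. We use the shifts
\[
\tilde\Lambda(s)=\Lambda(s)+t\beta\,\chi(\pm s-\sigma),\qquad-1\le t\le1,
\]
where $\chi$ ranges over a bounded subset of a fixed finite-dimensional subspace of $C_c^\infty((0,1),\R^d)$. For small $\beta_0$ they satisfy (H2) with the constant $2K$. Choose $c_1$ so small that $|\Delta(r)|\le\beta w(\sigma)/4$ for the rates in question. These rates are exponentially close to $r^*$, so Lemma~\ref{lem:key}(ii) applies. Let $\tilde x$ be the pullback attractor for $\tilde\Lambda$. It depends continuously on $t$. The function $H$ always refers to the original shift.

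\emph{Case $|\psi(-\sigma)|\ge w(\sigma)/2$.} We perturb in the past. The linear map
\[
\chi\mapsto\frac1{r^*}\int_0^1e^{A_-\varsigma/r^*}L_-\chi(\varsigma)\dd\varsigma
\]
is onto $\R^N$. Indeed, a row vector that annihilates its range annihilates all $A_-^jL_-$. Fix a linear right inverse. Use it to choose $\chi$ whose image is a unit vector $\hat u$ with $\psi(-\sigma)\hat u=|\psi(-\sigma)|$.

On $[-\sigma-1,-\sigma]$, both $\tilde x$ and $x_-^r$ are $o(1)$-close to $X_-$, and they agree at the left endpoint. Variation of constants gives $\tilde x(-\sigma)-x_-^r(-\sigma)=t\beta\hat u+o(\beta)$. After time $-\sigma$ the equation is unchanged, so \eqref{eq:pastexp} gives
\[
H(s_0,\tilde x(s_0),r)=\Delta(r)+t\beta|\psi(-\sigma)|+o(\beta w(\sigma)).
\]
This has opposite signs at $t=\pm1$. It therefore vanishes for some $t$, and then $\tilde x$ converges to $\Gamma$.

\emph{Case $\psi_y(\sigma)\ge w(\sigma)/2$.} We perturb in the future, choosing $\chi$ with
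\[
\frac1{r^*}\int_0^1e^{-\mu\varsigma/r^*}\big(L_+\chi(\varsigma)\big)_y\dd\varsigma=1 .
\]
Up to time $\sigma$ we have $\tilde x=x_-^r$, and $|H_0|=|\Delta(r)|\le\beta\psi_y(\sigma)/2$. An exit from $U$ before time $\sigma$ would force $|H_0|\ge\psi_y(\sigma)/C$, so there is none. Lemma~\ref{lem:key} gives first $v=O(\beta)$, and then
\[
|H(\sigma,\tilde x(\sigma),r)|\le\big(\tfrac12+o(1)\big)\beta.
\]
Hence $\tilde x$ is $o(1)$-close to $\Gamma$ on $[\sigma,\sigma+1]$. There, by Proposition~\ref{prop:thr}, $m=\mu+o(1)$ and $D_xH=(1,0)+o(1)$. Integrating \eqref{eq:H} along $\tilde x$, we obtain
\[
H(\sigma+1,\tilde x(\sigma+1),r)=e^{\mu/r^*}\big(H(\sigma,\tilde x(\sigma),r)+t\beta+o(\beta)\big).
\]
This vanishes for some $t\in[-1,1]$. The equation is unchanged after time $\sigma+1$, so $\tilde x$ converges to $\Gamma$.
\end{proof}

As an illustration, take the example of \cite{KL},
\[
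\dot x=\ell^2-\big(x-\Lambda(rt)\big)^2,\qquad\Lambda=\tfrac2\pi\arctan,\qquad\ell^2=0.1 .
\]
Here $\mu=\nu=2\ell$, and (H2) holds with $\alpha=1$ for every $n$. Both branches $\Lambda\pm\ell$ are increasing, so a connection $x^*$ lies strictly between them and $(x^*)'>0$. By \eqref{eq:mel}, $k=1$. Proposition~\ref{prop:series} with $n=0$ gives $D_xF(x^*,s)=\pm2\ell+O(s^{-2})$ as $s\to\pm\infty$. Hence $w(r^*\tau)$ is asymptotic to a multiple of $e^{-2\ell\tau}$. For fixed small $\ep$, the quantity $\delta(n,\tau)$ has the exact order $e^{-2\ell\tau}$, whatever $n$. With the choice of $\ep$ in Theorem~\ref{thm:opt}, the enclosure has the order $\tau^{-n-2}e^{-2\ell\tau}$, which is optimal for tails with $n+1$ controlled derivatives.

\subsection*{Scope and limitations}
The enclosures need no order structure, no compactification and no branch of equilibria between the two limits. Their exponent is determined by the limit-problems and by the order of the zero of $\Delta$. Corollary~\ref{cor:real} shows that some assumption on this order is unavoidable. Without \eqref{eq:G} we prove only the upper bound in Theorem~\ref{thm:main}(a). For periodic edge states, Theorem~\ref{thm:main} holds in full, but we do not prove analyticity of $\Delta$ or construct a series of higher order. Edge states with several unstable directions, or with chaotic dynamics as in \cite{WZA}, are covered only by Proposition~\ref{prop:general}, which gives no rate. Finally, a computer-assisted application would require explicit values for $\rho$, $s_0$ and the constant in Proposition~\ref{prop:series}, together with a validated integration of the test solutions.

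\end{document}
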